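\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vvert}{|\hskip-0.15em|\hskip-0.15em|}
\newcommand{\Lpr}{L_{\rm pr}}

\title{Bounds for a group of Lasso coefficients:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of van de Geer's bounds for a group of Lasso
coefficients in terms of worst possible sub-directions. All bounds follow
from a single projected KKT equation. The oracle inequality comes out for
every stretching factor $L$ at once, without showing that the estimation
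error lies in a cone. The value of $L$ printed in the original theorem is
too small, and the oracle inequality is false with that value, already for
three variables and no noise. We prove it with a corrected value, larger by a
factor of at most $4/3$, and show that the correction is sharp. The other
bounds of the theorem are proved exactly as stated.
\end{abstract}

\section{Introduction}

We study how well the Lasso estimates the coefficients in a given set $J$.
The main theorem of van de Geer \cite[Theorem 2.1]{vdG14} answers this in
terms of the worst possible sub-direction $\hat\Gamma_J$, the matrix of
coefficients obtained by regressing the variables in $J$ on the others.
Part I of that theorem bounds the error on $J$ with no sparsity assumption.
Part II is a sharp oracle inequality, in which $|J|$ is replaced by the number
of active coefficients in $J$.

The proof of Part II in \cite{vdG14} first splits into cases according to the
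size of the error. It then derives a cone condition for the error on $J$,
turns this into a second cone condition in $\R^p$, and returns with it to an
earlier inequality. These steps can be dropped. We project the
Karush-Kuhn-Tucker (KKT) conditions once and bound the remainder in sup-norm.
One inner product then gives Part I. Another gives Part II, after inserting
the definition of the compatibility constant in an additive form that holds
for all vectors. The irrepresentable condition, the auxiliary parameter
$\lambda_1$ and the formula for the stretching factor $L$ play no part in the
argument. They appear only when the result is specialized.

The argument also shows that \emph{Part II is false as printed}. One term in
the numerator of $L$ must be doubled. We prove the corrected statement, which
is what the argument of \cite{vdG14} supports, in a slightly stronger form.
We also recover the printed statement in a range of the parameters and show
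that, for exact projections, this range cannot be enlarged. Throughout we
refer to the arXiv version of \cite{vdG14}; we have not compared it with the
journal version.

\subsection{Related work}

Projecting the KKT conditions along the sub-direction is the starting point of
\cite{vdG14}, and is closely related to de-sparsifying \cite{ZZ14,vdGBRD14}.
We know of no proof of the theorem for a general set $J$ other than the one in
\cite{vdG14}. When $J$ contains all variables, the sharp oracle inequality
goes back to \cite{KLT11}. A version with an $\ell_1$-error term is proved in
\cite[Section 1.3]{vdGnotes} by a case distinction and a cone condition. We
keep from these proofs the expansion of the square that produces the leading
constant one.

The additive form of compatibility, (\ref{additive.equation}) below, is not
new. It has the form of condition ${\bf H}_{s,1}$ of \cite{JN11} and of the
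universal distortion property of \cite{dC13}. The latter paper notes that
compatibility implies such an inequality, and uses it to bound the error of
the whole Lasso vector. The modified compatibility factors in
\cite{SZ12,DHL17} serve a similar purpose. What we add is that the additive
form passes through the sub-direction by a single operator norm bound, and
that the inequality so obtained is sharp for every $L\ge1$. Lower bounds for
the whole Lasso vector in terms of compatibility constants are given in
\cite{vdG17,B18}.

\subsection{Organization of the paper}

Section \ref{fixed.section} contains the results. The main theorem is in
Subsection \ref{group.section}. Subsection \ref{stretch.section} brings it
into the form of \cite{vdG14}, and Subsection \ref{sharp.section} gives the
counterexample and the sharpness result. The proofs are in Section
\ref{proofs.section}. They use nothing beyond the KKT conditions and
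elementary inequalities.

\section{The linear model with fixed design}\label{fixed.section}

Let $Y=X\beta^0+\epsilon$, with $X$ an $n\times p$ matrix, and put
$\|v\|_n^2:=v^Tv/n$. For $\lambda>0$, let $\hat\beta$ be any minimizer of
$\|Y-X\beta\|_n^2+2\lambda\|\beta\|_1$. With $\Delta:=\hat\beta-\beta^0$, the
minimizers are characterized by the KKT conditions
\begin{equation}\label{KKT.equation}
X^T(X\Delta-\epsilon)/n+\lambda\hat z=0,\qquad \|\hat z\|_\infty\le1,\qquad
\hat z_j\hat\beta_j=|\hat\beta_j|\ \ \forall\, j .
\end{equation}
For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and
$\vvert\cdot\vvert_1$ is the largest $\ell_1$-norm of a column.

\subsection{Bounds for a group of coefficients}\label{group.section}

Fix a non-empty set $J\subset\{1,\ldots,p\}$. The columns of $\hat\Gamma_J$
are the Lasso coefficients of $X_j$, $j\in J$, on $X_{-J}$, with tuning
parameter $\lambda_{J,0}\ge0$. Let $\hat C_J$ be the $p\times|J|$ matrix with
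the identity in the rows $J$ and $-\hat\Gamma_J$ in the other rows. We
abbreviate
$$
Z:=X\hat C_J=X_J-X_{-J}\hat\Gamma_J,\qquad g:=\vvert\hat\Gamma_J\vvert_1 ,
$$
so that $\vvert\hat C_J\vvert_1=1+g$. The KKT conditions for $\hat\Gamma_J$
give
\begin{equation}\label{orthogonal.equation}
\|Z^TX_{-J}\|_\infty/n\le\lambda_{J,0},
\end{equation}
and this is the only property of $\hat\Gamma_J$ we need.

Let $\hat\phi_J^2$ be the smallest eigenvalue of $Z^TZ/n$. For a set $A$ and a
stretching factor $0\le L<\infty$, the compatibility constant is
$$
\hat\phi^2(L,A):=\min\bigl\{|A|\,\|Xv\|_n^2:\ \|v_A\|_1=1,\
\|v_{-A}\|_1\le L\bigr\}.
$$
As in \cite{vdG14}, $\hat\phi(\infty,A):=\hat\phi_J$. We read
$|A|/\hat\phi^2(L,A)$ as zero when $A=\emptyset$. Apart from this, a bound
with a vanishing $\hat\phi$ in the denominator is void.

For non-negative constants $\bar\lambda_{J,\epsilon}$, $\lambda_{J,\epsilon}$
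and $\lambda_{J,{\rm rem}}$, the events of \cite{vdG14} are
\begin{align*}
\bar{\cal T}_{J,\epsilon}&:=\bigl\{|b^TZ^T\epsilon|/n\le
\bar\lambda_{J,\epsilon}\sqrt{|J|}\,\|Zb\|_n\ \ \forall\, b\in\R^{|J|}\bigr\},\\
{\cal T}_{J,\epsilon}&:=\bigl\{\|Z^T\epsilon\|_\infty/n\le
\lambda_{J,\epsilon}\bigr\},\qquad
{\cal T}_{J,{\rm rem}}:=\bigl\{\lambda_{J,0}\|\Delta\|_1\le
\lambda_{J,{\rm rem}}\bigr\}.
\end{align*}

\begin{theorem}\label{main.theorem}\ \\
{\bf Part I} On $\bar{\cal T}_{J,\epsilon}$ we have
\begin{equation}\label{refined.equation}
\biggl(1-\frac{\lambda_{J,0}|J|g}{\hat\phi_J^2}\biggr)\|Z\Delta_J\|_n\le
\frac{\sqrt{|J|}}{\hat\phi_J}\Bigl(\bar\lambda_{J,\epsilon}\hat\phi_J
+\lambda_{J,0}\|\Delta_{-J}\|_1+\lambda(1+g)\Bigr)
\end{equation}
and
\begin{equation}\label{rough.equation}
\|Z\Delta_J\|_n\le\frac{\sqrt{|J|}}{\hat\phi_J}
\Bigl(\bar\lambda_{J,\epsilon}\hat\phi_J
+(\lambda+\lambda_{J,0}\|\Delta\|_1)(1+g)\Bigr).
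\end{equation}
{\bf Part II} Put
$$
\kappa:=\lambda(1-g)-\lambda_{J,\epsilon}-\lambda_{J,{\rm rem}}(1+g),\qquad
t(L):=\kappa-\frac{2\lambda(1+g)}{1+L}.
$$
On ${\cal T}_{J,\epsilon}\cap{\cal T}_{J,{\rm rem}}$, for every
$L\in[0,\infty]$ and every $\beta\in\R^p$ with active set
$S:=\{j:\beta_j\ne0\}$,
\begin{equation}\label{oracle.equation}
\|Z\Delta_J\|_n^2+2t(L)\|\hat\beta_J-\beta_J\|_1\le
\frac{4\lambda^2|J\cap S|}{\hat\phi^2(L,J\cap S)}
+\|Z(\beta_J-\beta_J^0)\|_n^2 .
\end{equation}
\end{theorem}

Part I is Part I of \cite[Theorem 2.1]{vdG14}. The condition
$\lambda_{J,0}|J|g<\hat\phi_J^2$ imposed there serves only to make
(\ref{refined.equation}) informative.

{\bf Asymptotic formulation} Suppose that
$\lambda={\cal O}(\sqrt{\log p/n})$, that $\kappa\ge0$, that the eigenvalues
of $Z^TZ/n$ stay away from zero and infinity, and that the probability of
${\cal T}_{J,\epsilon}\cap{\cal T}_{J,{\rm rem}}$ tends to one. Then
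(\ref{oracle.equation}) with $L=\infty$ gives
$$
\|\hat\beta_J-\beta_J^0\|_2^2={\cal O}_{\mathbb P}
\bigl(|J\cap S|\log p/n+\|\beta_J-\beta_J^0\|_2^2\bigr).
$$

\subsection{The stretching factor}\label{stretch.section}

Part II of \cite[Theorem 2.1]{vdG14} assumes $g<1$ and
$0\le\lambda_1\le\kappa$. It asserts that on
${\cal T}_{J,\epsilon}\cap{\cal T}_{J,{\rm rem}}$
\begin{equation}\label{printed.equation}
\|Z\Delta_J\|_n^2+2\bigl[(\kappa-\lambda_1)\wedge\lambda_1\bigr]
\|\hat\beta_J-\beta_J\|_1\le
\frac{4\lambda^2|J\cap S|}{\hat\phi^2(L,J\cap S)}
+\|Z(\beta_J-\beta_J^0)\|_n^2 ,
\end{equation}
where $L$ has the printed value
$$
\Lpr:=\frac{\lambda_{J,\epsilon}+(\lambda+\lambda_{J,{\rm rem}})(1+g)
+\lambda g+\lambda_1}{\kappa-\lambda_1}
=\frac{\lambda(2+g)}{\kappa-\lambda_1}-1 .
$$
The corrected value is
$$
L_*:=\frac{\lambda_{J,\epsilon}+(\lambda+\lambda_{J,{\rm rem}})(1+g)
+2\lambda g+\lambda_1}{\kappa-\lambda_1}
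=\frac{\lambda(2+2g)}{\kappa-\lambda_1}-1 .
$$
Both are infinite when $\lambda_1=\kappa$. Comparing numerators shows that
$1\le\Lpr\le L_*\le\frac43\Lpr$.

\begin{corollary}\label{main.corollary}
Let $0\le\lambda_1\le\kappa$. The following hold on
${\cal T}_{J,\epsilon}\cap{\cal T}_{J,{\rm rem}}$.\\
{\bf (i)} Inequality (\ref{printed.equation}) is true with $L=L_*$, even with
$\lambda_1$ in place of $(\kappa-\lambda_1)\wedge\lambda_1$.\\
{\bf (ii)} It is true with $L=\Lpr$ if $J\cap S=\emptyset$, and also if
\begin{equation}\label{range.equation}
g=0\qquad\mbox{or}\qquad\lambda_1\ge\frac{2+2g}{4+3g}\,\kappa .
\end{equation}
{\bf (iii)} It is true with $L=\Lpr$, without further conditions, if
$\hat\phi(L,J\cap S)$ is replaced by $\hat\phi_J$ or by the compatibility
constant of the matrix $Z$.
\end{corollary}

\begin{remark}
The slip in \cite{vdG14} occurs in passing from the first cone to the second.
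The first has stretching factor $L_0=2\lambda/(\kappa-\lambda_1)-1$. The
second therefore has factor $(1+g)L_0+g$, which equals $L_*$ and not $\Lpr$.
The applications in \cite[Corollary 2.2]{vdG14} use only Part I, the case
$g=0$ and the case $J\cap S=\emptyset$, so the correction does not affect them.
\end{remark}

\begin{remark}
For random design one may replace $\hat\Gamma_J$ by the population projection
and take $\lambda_{J,0}:=\|Z^TX_{-J}\|_\infty/n$. Then
(\ref{orthogonal.equation}) holds by definition, and our results apply to each
realization. This gives \cite[Theorem 3.1]{vdG14}, with the same correction.
\end{remark}

\subsection{Sharpness}\label{sharp.section}

We take $n=p=3$, $J=\{1,2\}$, $\lambda_{J,0}=\lambda_{J,{\rm rem}}=0$ and, for
$\ell,\tau>0$ and $0\le g<1$,
\begin{equation}\label{design.equation}
X=\sqrt3\begin{pmatrix}-\ell&1&0\\ \tau&0&0\\ g&g&1\end{pmatrix},
\qquad\mbox{so that}\qquad \hat\Gamma_J=(g,g),\quad
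Z=\sqrt3\begin{pmatrix}-\ell&1\\ \tau&0\\ 0&0\end{pmatrix}.
\end{equation}
The matrix $X$ is invertible, so the Lasso is unique.

\begin{example}[The printed inequality fails]\label{counter.example}
Let $g=1/2$, $\ell=5/2$, $\tau=1/100$, $\lambda=4$, $\epsilon=0$ and
$\lambda_{J,\epsilon}=\lambda_1=0$. Then $\kappa=2$ and $\Lpr=4$. Take
$\beta=\beta^0=(-10001,\,0,\,17504)^T$, so that $J\cap S=\{1\}$.

The Lasso is $\hat\beta=(-1,\,24998,\,1)^T$. Indeed, this vector has
$X\Delta=\sqrt3\,(-2,100,-4)^T$ and $X^TX\Delta/3=(4,-4,-4)^T$, which is
(\ref{KKT.equation}). The left side of (\ref{printed.equation}) is
$\|Z\Delta_J\|_n^2=2^2+100^2=10004$.

Now let $v=(1,v_2,v_3)^T$ with $|v_2|+|v_3|\le4$, and put $a:=v_2-5/2$ and
$b:=(1+v_2)/2+v_3$. Then $b-3a/2=17/4-v_2+v_3\ge1/4$, so by Cauchy-Schwarz
$\|Xv\|_n^2\ge a^2+b^2\ge1/52$. Hence $\hat\phi^2(4,\{1\})\ge1/52$, and the
right side of (\ref{printed.equation}) is at most $64\cdot52=3328$.
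\end{example}

The same design shows that $t(L)$ is the best possible coefficient in
(\ref{oracle.equation}), even if one allows an arbitrary constant in place of
$4\lambda^2$.

\begin{theorem}\label{sharp.theorem}
Fix $\lambda>0$, $\lambda_{J,\epsilon}\ge0$, $0\le g<1$ and $1\le L<\infty$,
and let $\lambda_{J,0}=\lambda_{J,{\rm rem}}=0$. For every $t>t(L)$ and every
$K>0$ there are a design (\ref{design.equation}) and vectors $\beta^0$,
$\epsilon$ and $\beta$, with $S=\{1\}$, such that
${\cal T}_{J,\epsilon}\cap{\cal T}_{J,{\rm rem}}$ holds and
$$
\|Z\Delta_J\|_n^2+2t\|\hat\beta_J-\beta_J\|_1>
\frac{K}{\hat\phi^2(L,\{1\})}+\|Z(\beta_J-\beta_J^0)\|_n^2 .
$$
In particular, for $\lambda_{J,{\rm rem}}=0$ and $0\le\lambda_1\le\kappa$, the
printed inequality holds for all designs and data if and only if
(\ref{range.equation}) holds. If $\lambda_1\le\kappa/2$, then
(\ref{printed.equation}) fails for every $L\in[1,L_*)$.
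\end{theorem}

\section{Proofs}\label{proofs.section}

\subsection{Proof for Subsection \ref{group.section}: Bounds for a group of
coefficients}

{\bf Proof of Theorem \ref{main.theorem}.}
Since $X\Delta=Z\Delta_J+X_{-J}(\Delta_{-J}+\hat\Gamma_J\Delta_J)$,
multiplying (\ref{KKT.equation}) by $\hat C_J^T$ gives
\begin{equation}\label{projected.equation}
Z^T(Z\Delta_J-\epsilon)/n+\lambda\hat z_J
=\lambda\hat\Gamma_J^T\hat z_{-J}
-Z^TX_{-J}(\Delta_{-J}+\hat\Gamma_J\Delta_J)/n .
\end{equation}
By (\ref{orthogonal.equation}), the sup-norm of the right side is at most
\begin{equation}\label{rho.equation}
\rho:=\lambda g+\lambda_{J,0}\bigl(\|\Delta_{-J}\|_1+g\|\Delta_J\|_1\bigr)
\le\lambda g+\lambda_{J,0}(1+g)\|\Delta\|_1 .
\end{equation}

{\bf Part I} The inner product of (\ref{projected.equation}) with $\Delta_J$
gives
$$
\|Z\Delta_J\|_n^2\le\bar\lambda_{J,\epsilon}\sqrt{|J|}\,\|Z\Delta_J\|_n
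+(\lambda+\rho)\|\Delta_J\|_1 .
$$
As $\|\Delta_J\|_1\le\sqrt{|J|}\,\|Z\Delta_J\|_n/\hat\phi_J$, it follows that
$$
\|Z\Delta_J\|_n\le\frac{\sqrt{|J|}}{\hat\phi_J}
\bigl(\bar\lambda_{J,\epsilon}\hat\phi_J+\lambda+\rho\bigr).
$$
For (\ref{refined.equation}), use the same bound on the term $\|\Delta_J\|_1$
inside $\rho$ and move it to the left. For (\ref{rough.equation}), use the
inequality in (\ref{rho.equation}).

{\bf Part II} Put $A:=J\cap S$, $h:=\hat\beta_J-\beta_J$ and
$D:=\sqrt{|A|}/\hat\phi(L,A)$. For $j\in J\setminus A$ we have
$h_j\hat z_j=|h_j|$, so $-h^T\hat z_J\le2\|h_A\|_1-\|h\|_1$. On the given event
$\rho+\|Z^T\epsilon\|_\infty/n\le\lambda-\kappa$. The inner product of
(\ref{projected.equation}) with $h$ therefore gives
\begin{equation}\label{basic.equation}
h^TZ^TZ\Delta_J/n\le2\lambda\|h_A\|_1-\kappa\|h\|_1 .
\end{equation}
For finite $L$, every $v\in\R^p$ satisfies
\begin{equation}\label{additive.equation}
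\|v_A\|_1\le D\|Xv\|_n+\frac{\|v\|_1}{1+L},
\end{equation}
because the first term bounds $\|v_A\|_1$ if $\|v_{-A}\|_1\le L\|v_A\|_1$, and
the second does otherwise. With $v=\hat C_Jh$ this yields
\begin{equation}\label{transfer.equation}
\|h_A\|_1\le D\|Zh\|_n+\frac{1+g}{1+L}\,\|h\|_1 .
\end{equation}
This holds for $L=\infty$ too, as
$\|h_A\|_1\le\sqrt{|A|}\,\|Zh\|_n/\hat\phi_J$. By (\ref{basic.equation}) and
(\ref{transfer.equation}),
\begin{align*}
\|Z\Delta_J\|_n^2-\|Z(\beta_J-\beta_J^0)\|_n^2
&=2h^TZ^TZ\Delta_J/n-\|Zh\|_n^2\\
&\le4\lambda D\|Zh\|_n-\|Zh\|_n^2-2t(L)\|h\|_1\\
&\le4\lambda^2D^2-2t(L)\|h\|_1 .
\end{align*}
\hfill$\square$

\subsection{Proof for Subsection \ref{stretch.section}: The stretching factor}

{\bf Proof of Corollary \ref{main.corollary}.}
Substituting the two values of $L$ gives
$$
t(L_*)=\lambda_1,\qquad t(\Lpr)=\lambda_1-\frac{g}{2+g}\,(\kappa-\lambda_1).
$$
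The first equality proves (i). The second shows that
\begin{equation}\label{equivalence.equation}
t(\Lpr)\ge(\kappa-\lambda_1)\wedge\lambda_1
\quad\Longleftrightarrow\quad\mbox{(\ref{range.equation}) holds},
\end{equation}
which proves (ii) under (\ref{range.equation}). The choice $L=\infty$ has
$t(\infty)=\kappa\ge\lambda_1$. It covers the case $J\cap S=\emptyset$ in (ii)
and the version with $\hat\phi_J$ in (iii). For the other version in (iii),
apply (\ref{additive.equation}) to $Z$ and $h$ instead of $X$ and $\hat C_Jh$.
The factor $1+g$ then disappears from (\ref{transfer.equation}), and $t(\Lpr)$
is replaced by $\kappa-2(\kappa-\lambda_1)/(2+g)\ge\lambda_1$.
\hfill$\square$

\subsection{Proof for Subsection \ref{sharp.section}: Sharpness}

{\bf Proof of Theorem \ref{sharp.theorem}.}
Since $t>t(L)$ and $L>g$, we can fix $\ell>0$, with $1+\ell$ slightly larger
than $(1+L)/(1+g)$, such that
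\begin{equation}\label{ell.equation}
\ell+g(1+\ell)>L,\qquad c:=2\lambda-(\kappa-t)(1+\ell)>0 .
\end{equation}
We shall let $\tau$ tend to zero. For $v=(1,v_2,v_3)^T$,
$$
\|Xv\|_n^2\ge(v_2-\ell)^2+\bigl(g(1+v_2)+v_3\bigr)^2 .
$$
The right side does not depend on $\tau$. It vanishes only at
$(v_2,v_3)=(\ell,-g(1+\ell))$, which by (\ref{ell.equation}) lies outside the
compact set $\{|v_2|+|v_3|\le L\}$. Thus $K/\hat\phi^2(L,\{1\})$ is bounded
uniformly in $\tau$.

As $Z$ has rank two, we can choose $\epsilon$ with
$Z^T\epsilon/n=\lambda_{J,\epsilon}(1,1)^T$. Put
$$
\hat\beta:=(-1,\ \ell/\tau,\ 1)^T,\qquad\hat z:=(-1,1,1)^T,\qquad
\beta:=(-1-1/\tau,\ 0,\ 0)^T .
$$
As $X$ is invertible, we can choose $\beta^0$ so that (\ref{KKT.equation})
holds. Then $\hat\beta$ is the Lasso, and
${\cal T}_{J,\epsilon}\cap{\cal T}_{J,{\rm rem}}$ holds. Because $Z^TX_3=0$,
equation (\ref{projected.equation}) reads
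$Z^TZ\Delta_J/n=(2\lambda-\kappa,\,-\kappa)^T$. Moreover
$h:=\hat\beta_J-\beta_J=(1,\ell)^T/\tau$ has $\|Zh\|_n=1$. Hence
\begin{align*}
\|Z\Delta_J\|_n^2-\|Z(\beta_J-\beta_J^0)\|_n^2+2t\|h\|_1
&=2h^TZ^TZ\Delta_J/n-1+2t\|h\|_1\\
&=2c/\tau-1 ,
\end{align*}
which exceeds $K/\hat\phi^2(L,\{1\})$ for small $\tau$.

For the last two claims, take $t=(\kappa-\lambda_1)\wedge\lambda_1$ and
$K=4\lambda^2$. If (\ref{range.equation}) fails, then $\Lpr$ is finite and
$t>t(\Lpr)$ by (\ref{equivalence.equation}), so the printed inequality fails.
The converse is Corollary \ref{main.corollary}(ii). If $\lambda_1\le\kappa/2$
and $1\le L<L_*$, then $t=\lambda_1=t(L_*)>t(L)$.
\hfill$\square$

\end{document}
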